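\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\om}{\Omega}
\newcommand{\der}{\partial}
\newcommand{\nabhat}{{\widehat{\nabla}}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}

\begin{document}

\title[Small anisotropic inclusions: a short proof]{A short proof of the small volume expansion for anisotropic elastic inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beretta, Bonnetier, Francini and Mazzucato on the first order effect that measurable inclusions of small volume have on the boundary displacement of an anisotropic elastic body. One Caccioppoli inequality shows that the limiting polarization is bounded pointwise by the applied strain. By linearity, it is then a tensor field times that strain. This replaces both the Aubin--Nitsche estimate and the corrector identity on which the earlier proofs rest.
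\end{abstract}

\maketitle

\section{Introduction}

Consider an elastic body that fills a smooth bounded domain $\om\subset\RR^d$, $d\geq2$, and has a smooth, possibly anisotropic, elasticity tensor $\CC_0$. Replace $\CC_0$ by another tensor $\CC_1$ on measurable sets $\omega_n$ that stay away from $\der\om$ and whose volume tends to zero, and call $\CC_n$ the result. Under a traction $\psi$, the displacements without and with inclusions solve
\[
\left\{\begin{array}{rcll}
\dive(\CC_0\nabhat U)&=&0&\mbox{in }\om,\\
(\CC_0\nabhat U)\nu&=&\psi&\mbox{on }\der\om,
\end{array}\right.
\qquad
\left\{\begin{array}{rcll}
\dive(\CC_n\nabhat u_n)&=&0&\mbox{in }\om,\\
(\CC_n\nabhat u_n)\nu&=&\psi&\mbox{on }\der\om,
\end{array}\right.
\]
where $\nabhat$ is the symmetrized gradient and $\nu$ the outer normal. Beretta, Bonnetier, Francini and Mazzucato \cite{BBFM} proved that, along a subsequence and for $y\in\der\om$,
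\begin{equation}\label{intro}
(u_n-U)(y)=|\omega_n|\int_\om\MM\nabhat U:\nabhat N(\cdot,y)\,d\mu+o(|\omega_n|).
\end{equation}
The measure $\mu$ is the limiting distribution of the inclusions, $N$ is the Neumann matrix of the background, and $\MM$ is called the elastic moment tensor. This is the elastic counterpart of a formula of Capdeboscq and Vogelius \cite{CV}. It was known earlier for isotropic inclusions that have small diameter \cite{AKNT} or are thin \cite{BF}. Our aim is to simplify its proof.

Green's formula reduces \eqref{intro} to a statement about the polarization, that is, the field $(\CC_0-\CC_1)\nabhat u_n$ on $\omega_n$: its limit at a point $x$ must depend only on $\nabhat U(x)$. The proofs we know, in \cite{CV}, in \cite{BBFM} and in the high contrast extension of \cite{CV} by Capdeboscq and Ong \cite{CO}, get there in two stages. First, an Aubin--Nitsche argument gives an improved rate for $u_n-U$ in $L^2$, by means of an adjoint problem, second derivative estimates and Sobolev embeddings. Second, a compensated compactness identity exchanges $u_n$ with a family of correctors. A related compensated compactness argument is used for perturbed boundary conditions in the recent preprint \cite{BDM}.

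We need neither the rate nor the identity. We show that the limiting polarization $p[F]$ induced by any continuous field $F$ of symmetric matrices satisfies
\[
|p[F](x)|\leq\kappa\,|F(x)|\qquad\mbox{for $\mu$-a.e. }x.
\]
Since $p$ is linear, the same inequality for $F-E$, with $E$ constant, reads
\[
|p[F](x)-p[E](x)|\leq\kappa\,|F(x)-E|.
\]
Letting $E$ tend to $F(x)$ shows that $p[F](x)$ depends only on $F(x)$, as required. The inequality comes from testing the equation with a cut-off of its own solution, and uses no regularity of either tensor.

Several ingredients are borrowed. The definition of $\MM$ through constant strains, the use of Riesz's theorem to obtain a density, and the final appeal to Green's formula come from \cite{CV,BBFM}. The cut-off test function is Caccioppoli's, and those two papers use it to bound $\MM$ once the expansion has been proved. Discarding the derivative of the cut-off by Rellich's theorem, and reading a local law from pointwise inequalities between weak limits, are devices from the compactness theory of homogenization \cite{MT,Tartar,CDD}. Our contribution is the observation that the localized energy inequality by itself yields the expansion.

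Section \ref{sec.main} contains the hypotheses and the theorem, and Section \ref{sec.proof} the proof. In Section \ref{sec.prop}, which the proof does not use, we recover the symmetry of $\MM$ and its known bounds. We do not revisit the explicit computation of $\MM$ for thin strips in \cite{BBFM}.

\section{Notation, hypotheses and main result}\label{sec.main}

\begin{nota}
We write $\Sym$ for the space of symmetric $d\times d$ matrices, with $A:B=\sum_{ij}A_{ij}B_{ij}$ and $|A|^2=A:A$, and we put $\nabhat v=\frac12(\nabla v+\nabla v^T)$. A linear map of $\Sym$ is identified with the fourth order tensor that extends it by zero on skew matrices. The norm of $L^2(\om,dx)$ is $\|\cdot\|$, and for another measure $m$ the norm of $L^2(\om,dm)$ is $\|\cdot\|_m$. Finally, $H^1=H^1(\om;\RR^d)$.
\end{nota}

The tensors $\CC_0\in C^{1,\alpha}(\overline\om)$, $0<\alpha<1$, and $\CC_1\in L^\infty(\om)$ are assumed fully symmetric and strongly convex: for some $\lambda>0$, almost everywhere in $\om$,
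\[
\CC_iA:B=\CC_iB:A,\qquad \CC_iA:A\geq\lambda|A|^2\qquad(A,B\in\Sym,\ i=0,1).
\]
We put $\DD=\CC_0-\CC_1$ and let $\Lambda$ be a bound for the operator norm of $\DD(x)$.

The inclusions $\omega_n$ are measurable subsets of a fixed compact set $K\subset\om$, with
\begin{equation}\label{incl}
0<|\omega_n|\to0,\qquad
\mu_n:=|\omega_n|^{-1}\chi_{\omega_n}\,dx\ \wto\ \mu\quad\mbox{in }(C(\overline\om))'.
\end{equation}
Thus $\mu$ is a probability measure on $K$, and $\mu_n\wto\mu$ in $(C(K))'$ as well. The perturbed tensor is $\CC_n=\CC_0-\chi_{\omega_n}\DD$; we number the inclusions from $n=2$.

Displacements are normalized to lie in
\[
\tilde H=\Big\{v\in H^1:\ \int_{\der\om}v\,d\sigma=0,\quad\int_\om(\nabla v-\nabla v^T)\,dx=0\Big\}.
\]
This is a closed complement of the infinitesimal rigid motions in $H^1$, and it contains $H^1_0$. By Korn's inequality \cite[Chapter I]{OSY}, $\|\nabhat v\|$ is equivalent to the $H^1$ norm on $\tilde H$. We call $\psi\in H^{-1/2}(\der\om;\RR^d)$ \emph{admissible} if it annihilates the rigid motions. For such $\psi$, the Lax--Milgram lemma gives unique $U,u_n\in\tilde H$ with
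\begin{equation}\label{weak}
\int_\om\CC_0\nabhat U:\nabhat v\,dx=\langle\psi,v\rangle=\int_\om\CC_n\nabhat u_n:\nabhat v\,dx\qquad(v\in H^1).
\end{equation}

For $y\in\der\om$, the Neumann matrix $N(\cdot,y)$ is the normalized weak solution of the background traction problem with a unit point force at $y$:
\begin{equation}\label{neumann}
\int_\om\CC_0\nabhat v:\nabhat N(\cdot,y)\,dx=v(y)\qquad\big(v\in\tilde H\cap C^1(\overline\om)\big).
\end{equation}
Formulas containing $N$ are read column by column. Identity \eqref{neumann} is the problem that defines $N$ in \cite{BBFM}, tested with normalized fields; the normalization accounts for the boundary tractions that balance the force and its torque.

As in the earlier proofs, we take from classical elliptic theory the existence of $N$ and the following regularity facts (see \cite{ADN,Campanato} for the estimates and \cite{Fuchs,TKB} for Green and Neumann matrices). They concern only the operator without inclusions, and they give a meaning to the two sides of \eqref{intro}.
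\begin{itemize}
\item[(R1)] $U\in C^1(\om)$ and $N(\cdot,y)\in W^{1,1}(\om)\cap C^1(\om)$. With $C$ independent of $\psi$ and of $y\in\der\om$,
\[
\|\nabhat U\|_{C^\alpha(K)}\leq C\|\psi\|_{H^{-1/2}(\der\om)},\qquad\|\nabhat N(\cdot,y)\|_{C^\alpha(K)}\leq C.
\]
\item[(R2)] If $w\in H^1$ satisfies $\dive(\CC_0\nabhat w)=0$ in $\om\setminus K$ and $(\CC_0\nabhat w)\nu=0$ on $\der\om$, then $w\in C^1(\overline\om\setminus K)$.
\end{itemize}

\begin{teo}\label{main}
Assume \eqref{incl}. There are a subsequence and a fourth order tensor $\MM\in L^\infty(\om,d\mu)$, both independent of $\psi$, such that along this subsequence, for every admissible $\psi$ and every $y\in\der\om$,
\begin{equation}\label{expansion}
(u_n-U)(y)=|\omega_n|\int_\om\MM(x)\nabhat U(x):\nabhat N(x,y)\,d\mu(x)+o(|\omega_n|).
\end{equation}
The remainder is uniform for $y\in\der\om$ and $\|\psi\|_{H^{-1/2}(\der\om)}\leq1$.
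\end{teo}

This contains \cite[Theorem 2.1]{BBFM}, which is stated for H\"older continuous $\CC_1$ and with $\MM\in L^2(\om,d\mu)$.

\section{Proof of Theorem \ref{main}}\label{sec.proof}

\subsection{A local energy estimate}

For $F\in C(K;\Sym)$, let $w_n[F]\in\tilde H$ solve
\begin{equation}\label{wn}
\int_\om\CC_n\nabhat w_n[F]:\nabhat v\,dx=\int_{\omega_n}\DD F:\nabhat v\,dx\qquad(v\in H^1).
\end{equation}
Both sides vanish on rigid motions, so the Lax--Milgram lemma applies. Define the polarization on $\omega_n$ by
\[
P_n[F]=\DD\big(F+\nabhat w_n[F]\big).
\]
It is linear in $F$. Since $\CC_0=\CC_n+\chi_{\omega_n}\DD$, equation \eqref{wn} can also be written
\begin{equation}\label{wn0}
\int_\om\CC_0\nabhat w_n[F]:\nabhat v\,dx=\int_{\omega_n}P_n[F]:\nabhat v\,dx\qquad(v\in H^1).
\end{equation}

\begin{lm}\label{energy}
Let $\kappa=\Lambda(1+\Lambda/\lambda)$. For $F\in C(K;\Sym)$ and $\phi\in C^\infty(\overline\om)$,
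\begin{align}
\|P_n[F]\|_{\mu_n}&\leq\kappa\max_K|F|,\label{global}\\
\limsup_{n\to\infty}\|\phi P_n[F]\|_{\mu_n}&\leq\kappa\,\|\phi F\|_\mu.\label{local}
\end{align}
\end{lm}

\begin{proof}
Put $z_n=|\omega_n|^{-1/2}w_n[F]$ and $f_n=|\omega_n|^{-1/2}\chi_{\omega_n}F$. Then
\begin{equation}\label{triangle}
\|\phi P_n[F]\|_{\mu_n}\leq\Lambda\big(\|\phi f_n\|+\|\phi\nabhat z_n\|\big),\qquad
\|\phi f_n\|=\|\phi F\|_{\mu_n}\to\|\phi F\|_\mu.
\end{equation}
Taking $v=z_n$ in \eqref{wn} gives $\lambda\|\nabhat z_n\|\leq\Lambda\|f_n\|\leq\Lambda\max_K|F|$. This proves \eqref{global} and shows that $z_n$ is bounded in $H^1$.

For fixed $v\in\tilde H$, \eqref{wn0} and $|\omega_n|\to0$ give
\[
\Big|\int_\om\CC_0\nabhat z_n:\nabhat v\,dx\Big|\leq\|P_n[F]\|_{\mu_n}\,\|\chi_{\omega_n}\nabhat v\|\to0.
\]
The integral on the left is an equivalent scalar product on $\tilde H$. Hence $z_n\to0$ weakly in $H^1$, and $\|z_n\|\to0$ by Rellich's theorem.

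Now take $v=\phi^2z_n$ in \eqref{wn}:
\begin{equation}\label{cacc}
\int_\om\phi^2(\CC_n\nabhat z_n-\DD f_n):\nabhat z_n\,dx
=\int_\om(\DD f_n-\CC_n\nabhat z_n):\big(z_n\otimes\nabla(\phi^2)\big)\,dx.
\end{equation}
The right side is $O(\|z_n\|)$, so
\[
\lambda\|\phi\nabhat z_n\|^2\leq\Lambda\|\phi f_n\|\,\|\phi\nabhat z_n\|+o(1).
\]
Therefore $\limsup\|\phi\nabhat z_n\|\leq(\Lambda/\lambda)\|\phi F\|_\mu$, and \eqref{triangle} gives \eqref{local}.
\end{proof}

\subsection{Construction of the elastic moment tensor}

By \eqref{global}, the $\Sym$-valued measures $P_n[F]\mu_n$ on $K$ have bounded total variation. Every subsequence of them thus has a weak$^*$ convergent subsequence.

\begin{lm}\label{pointwise}
Every weak$^*$ limit of a subsequence of $P_n[F]\mu_n$ has the form $p\mu$, with $|p|\leq\kappa|F|$ $\mu$-almost everywhere.
\end{lm}

\begin{proof}
Let $\eta$ be such a limit. For $G\in C(K;\Sym)$ and $\phi\in C^\infty(\overline\om)$, the Cauchy--Schwarz inequality in $L^2(d\mu_n)$ and \eqref{local} give
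\[
\Big|\int_K\phi\,G:d\eta\Big|\leq\kappa\,\|\phi F\|_\mu\,\|G\|_\mu.
\]
With $\phi=1$, Riesz's theorem shows that $\eta=p\mu$ for some $\Sym$-valued $p\in L^2(d\mu)$. Continuous fields are dense in $L^2(d\mu)$, so taking the supremum over $G$ yields
\[
\int_K\phi^2|p|^2\,d\mu\leq\kappa^2\int_K\phi^2|F|^2\,d\mu.
\]
Every nonnegative continuous function on $K$ is a uniform limit of such functions $\phi^2$, and the claim follows.
\end{proof}

We now pass to a subsequence along which $P_n[E]\mu_n$ converges for each constant matrix $E$ in a basis of $\Sym$. This is the subsequence of Theorem \ref{main}. By linearity and Lemma \ref{pointwise}, there is a tensor $\MM\in L^\infty(\om,d\mu)$ such that
\begin{equation}\label{defM}
P_n[E]\,\mu_n\ \wto\ (\MM E)\,\mu\qquad\mbox{for every }E\in\Sym.
\end{equation}
The traction $\psi$ has played no part in these choices.

\begin{lm}\label{limit}
For every $F\in C(K;\Sym)$ we have $P_n[F]\,\mu_n\wto(\MM F)\,\mu$.
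\end{lm}

\begin{proof}
Let $p\mu$ be the limit of a subsequence of $P_n[F]\mu_n$. Along that subsequence, $P_n[F-E]\mu_n\wto(p-\MM E)\mu$ for every $E\in\Sym$. Lemma \ref{pointwise}, applied to $F-E$, gives
\[
|p(x)-\MM(x)E|\leq\kappa\,|F(x)-E|\qquad\mbox{for $\mu$-a.e. }x.
\]
Outside one $\mu$-null set, this holds simultaneously for all $E$ with rational entries. At such a point $x$, let $E\to F(x)$ to obtain $p(x)=\MM(x)F(x)$. All convergent subsequences thus have the limit $(\MM F)\mu$, and so the whole sequence converges to it.
\end{proof}

\subsection{Conclusion of the proof}

By (R1), the restriction $F$ of $\nabhat U$ to $K$ is continuous. By \eqref{weak}, the difference $w=u_n-U$ equals $w_n[F]$, and by (R2) it belongs to $C^1(\overline\om\setminus K)$. Write $N=N(\cdot,y)$. Taking $v=w$ in \eqref{neumann} and $v=N$ in \eqref{wn0} gives Green's formula
\begin{equation}\label{green}
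(u_n-U)(y)=\int_\om\CC_0\nabhat w:\nabhat N\,dx=|\omega_n|\int_K P_n[F]:\nabhat N\,d\mu_n.
\end{equation}
To justify these two choices, fix $\zeta\in C_c^\infty(\om)$ equal to $1$ near $K$, and take $w^k,N^k$ smooth on $\overline\om$ with $w^k\to w$ in $H^1$ and $N^k\to N$ in $W^{1,1}$. The field $w+\zeta(w^k-w)$ is allowed in \eqref{neumann}, and $N+(1-\zeta)(N^k-N)$ is allowed in \eqref{wn0}. We may let $k\to\infty$ because $\nabla N$ is bounded on the support of $\zeta$, and $\nabla w$ on that of $1-\zeta$.

Since $\nabhat N$ is continuous on $K$, Lemma \ref{limit} turns \eqref{green} into \eqref{expansion}.

Finally, by \eqref{global} the bilinear forms $(F,G)\mapsto\int_KP_n[F]:G\,d\mu_n$ on $C(K;\Sym)$ have norm at most $\kappa$. Their convergence is therefore uniform on compact sets. By (R1) and the Arzel\`a--Ascoli theorem, $\nabhat U$ and the strains of the columns of $N(\cdot,y)$ stay in a compact subset of $C(K;\Sym)$ when $\|\psi\|_{H^{-1/2}(\der\om)}\leq1$ and $y\in\der\om$. This gives the uniformity of the remainder and proves Theorem \ref{main}.\qed

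\begin{rem}\label{sign}
Up to a constant vector, $Ex+w_n[E]$ is the corrector of \cite[Section 3.2]{BBFM}. The tensor defined there with the factor $\CC_1-\CC_0$ is therefore $-\MM$. We use $\CC_0-\CC_1$ because this is the sign that \eqref{green} requires under the convention \eqref{neumann}.
\end{rem}

\section{Symmetry and bounds for the elastic moment tensor}\label{sec.prop}

The properties of $\MM$ do not need the Aubin--Nitsche rate either. The next statement is \cite[Proposition 4.1]{BBFM}, with the sign of Remark \ref{sign}, and its proof is the energy argument of \cite{CV,BBFM}.

\begin{prop}
Suppose that $\CC_1$ is continuous. Then, $\mu$-almost everywhere, $\MM$ is fully symmetric and
\[
(\CC_0-\CC_1)E:E\ \leq\ \MM E:E\ \leq\ \CC_0\CC_1^{-1}(\CC_0-\CC_1)E:E\qquad(E\in\Sym).
\]
\end{prop}

\begin{proof}
The minor symmetries hold by construction. Let $E,E'\in\Sym$, and let $z_n,z_n'$ be the corresponding fields from the proof of Lemma \ref{energy}. Take $F=E$ and $v=\phi^2z_n'$ in \eqref{wn}. As in \eqref{cacc}, the term containing $\nabla(\phi^2)$ tends to zero, so
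\begin{equation}\label{In}
I_n:=\int_\om\phi^2\,\CC_n\nabhat z_n:\nabhat z_n'\,dx=\int_K\phi^2\,\DD E:\nabhat w_n[E']\,d\mu_n+o(1).
\end{equation}
Since $\DD\nabhat w_n[E']=P_n[E']-\DD E'$, it follows from \eqref{defM} that
\[
\lim_{n\to\infty}I_n=\int_K\phi^2\,(\MM-\DD)E':E\,d\mu.
\]
Now $I_n$ is symmetric in $(E,E')$ and nonnegative when $E=E'$. As $\phi$ is arbitrary, this gives the major symmetry and the lower bound.

For the upper bound, take $E'=E$ and write $A_n=\nabhat w_n[E]$. We have $I_n\geq\int_K\phi^2\CC_1A_n:A_n\,d\mu_n$. Using \eqref{In} and completing the square,
\begin{align*}
I_n=2I_n-I_n&\leq\int_K\phi^2\big(2\,\DD E:A_n-\CC_1A_n:A_n\big)\,d\mu_n+o(1)\\
&\leq\int_K\phi^2\,\CC_1^{-1}\DD E:\DD E\,d\mu_n+o(1).
\end{align*}
In the limit, $\MM\leq\DD+\DD\CC_1^{-1}\DD=\CC_0\CC_1^{-1}\DD$ as quadratic forms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN}
S.~Agmon, A.~Douglis and L.~Nirenberg,
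\emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II},
Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AKNT}
H.~Ammari, H.~Kang, G.~Nakamura and K.~Tanuma,
\emph{Complete asymptotic expansions of solutions of the system of elastostatics in the presence of an inclusion of small diameter and detection of an inclusion},
J. Elasticity 67 (2002), 97--129.

\bibitem{BBFM}
E.~Beretta, E.~Bonnetier, E.~Francini and A.~L.~Mazzucato,
\emph{An asymptotic formula for the displacement field in the presence of small anisotropic elastic inclusions},
arXiv:1105.4111 (2011). Published as \emph{Small volume asymptotics for anisotropic elastic inclusions}, Inverse Probl. Imaging 6 (2012), 1--23. Our references are to the arXiv version.

\bibitem{BF}
E.~Beretta and E.~Francini,
\emph{An asymptotic formula for the displacement field in the presence of thin elastic inhomogeneities},
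SIAM J. Math. Anal. 38 (2006), 1249--1261.

\bibitem{BDM}
E.~Bonnetier, C.~Dapogny and R.~Moskalenko,
\emph{Asymptotic expansion of the voltage potential under small Robin perturbations of its boundary conditions},
arXiv:2609.05283 (2026).

\bibitem{Campanato}
S.~Campanato,
\emph{Sistemi ellittici in forma divergenza. Regolarit\`a all'interno},
Quaderni, Scuola Normale Superiore, Pisa, 1980.

\bibitem{CO}
Y.~Capdeboscq and S.~C.~Y.~Ong,
\emph{Extending representation formulas for boundary voltage perturbations of low volume fraction to very contrasted conductivity inhomogeneities},
C. R. Math. 360 (2022), 127--150.

\bibitem{CV}
Y.~Capdeboscq and M.~S.~Vogelius,
\emph{A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction},
M2AN Math. Model. Numer. Anal. 37 (2003), 159--173.

\bibitem{CDD}
V.~Chiad\`o Piat, G.~Dal Maso and A.~Defranceschi,
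\emph{G-convergence of monotone operators},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 123--160.

\bibitem{Fuchs}
M.~Fuchs,
\emph{The Green-matrix for elliptic systems which satisfy the Legendre--Hadamard condition},
Manuscripta Math. 46 (1984), 97--115.

\bibitem{MT}
F.~Murat and L.~Tartar,
\emph{H-convergence},
in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, Boston, 1997, 21--43.

\bibitem{OSY}
O.~A.~Oleinik, A.~S.~Shamaev and G.~A.~Yosifian,
\emph{Mathematical Problems in Elasticity and Homogenization},
North-Holland, Amsterdam, 1992.

\bibitem{Tartar}
L.~Tartar,
\emph{The General Theory of Homogenization: A Personalized Introduction},
Springer, Berlin, 2009.

\bibitem{TKB}
J.~Taylor, S.~Kim and R.~Brown,
\emph{Heat kernel for the elliptic system of linear elasticity with boundary conditions},
J. Differential Equations 257 (2014), 2485--2519.

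\end{thebibliography}

\end{document}
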